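\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{N^{1,p}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A nonlinear Grigor'yan--Saloff-Coste theorem]{A nonlinear Grigor'yan--Saloff-Coste theorem for parabolic quasiminimizers in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$, we show that the scale invariant Harnack inequality for Trudinger's equation holds in a proper metric measure space if and only if the measure is doubling and supports a weak $(1,p)$-Poincar\'e inequality. It then holds for all parabolic quasiminimizers. We extend the characterization to intrinsic Harnack inequalities for the $p$-parabolic and porous medium equations, and to general space-time scalings, where a capacity bound enters as a third condition.
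\end{abstract}
\maketitle

\section{Introduction}

A nonnegative function $u$ is a weak solution of
\begin{equation}\label{pde}
\frac{\partial u^q}{\partial t}-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,\quad 0<q\le p-1,
\end{equation}
in a Euclidean cylinder exactly when
\begin{equation}\label{var}
\int u^q\frac{\partial\phi}{\partial t}\,dx\,dt+\frac1p\int_{\{\phi\ne0\}}|\nabla u|^p\,dx\,dt\le\frac1p\int_{\{\phi\ne0\}}|\nabla(u+\phi)|^p\,dx\,dt
\end{equation}
for all test functions $\phi$. The case $q=p-1$ is Trudinger's equation, $q=1$ is the $p$-parabolic equation, and $p=2$ is the porous medium equation for $u^q$. Allowing different constants in front of the two energies leads to parabolic quasiminimizers \cite{Wie}. Only the length of the gradient occurs in \eqref{var}, so these notions make sense in a metric measure space. Their regularity theory there, including the global higher integrability theorem of Masson and Parviainen \cite{MP}, rests on two hypotheses: a doubling measure and a Poincar\'e inequality.

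Our main result, Theorem \ref{main}, shows that these hypotheses are equivalent to the parabolic Harnack inequality. In its simplest form, Theorem \ref{classical}, it says that the following properties of a proper metric measure space are equivalent for each $1<p<\infty$: Harnack's inequality for Trudinger's equation in cylinders of radius $r$ and height comparable to $r^p$; the same inequality for all quasiminimizers; and doubling together with a weak $(1,p)$-Poincar\'e inequality. The general form covers every $0<q\le p-1$, and it allows a scale function $\Psi(r)$ in place of $r^p$. Consequently, these nonlinear Harnack inequalities are stable under bi-Lipschitz changes of the space, and their validity does not depend on $q$.

To pass from the Harnack inequality to the geometry, we construct minimizers by an implicit time discretization. No compact embedding is available at this stage, and the convergence comes from an $L^1$-contraction. We then compare the positivity given by the Harnack inequality with bounds for the mass, the energy and the displacement of these minimizers. In the other direction, we prove an energy estimate with levels that depend on time, and derive from it an expansion of positivity.

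The linear proofs use the symmetry of the heat kernel, or the superposition of solutions, and neither is available for \eqref{pde}. For $q\neq1$ one cannot even subtract a constant from a solution. Our arguments use the Harnack inequality only to propagate lower bounds. They require no differentiable structure, and the space is not assumed to be geodesic.

The parabolic Harnack inequality with measurable coefficients is due to Moser \cite{Mos}. Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC} found that, for the heat equation on a complete manifold, it is equivalent to doubling and the Poincar\'e inequality. Sturm \cite{Stu} extended this to Dirichlet spaces. General scale functions were treated by Barlow, Bass and Kumagai \cite{BB,BBK} by means of a cutoff Sobolev inequality, see also \cite{GHL}. Recently Eriksson-Bique \cite{EB} showed, for all $p$, that this inequality follows from doubling, the Poincar\'e inequality and a capacity bound.

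For \eqref{pde}, Harnack's inequality was proved by Trudinger \cite{Tru} when $q=p-1$. For $q<p-1$ the waiting time has to depend on the solution, see DiBenedetto \cite{DiB}, DiBenedetto, Gianazza and Vespri \cite{DGV}, and \cite{FS}. Kinnunen and Kuusi \cite{KK} proved that doubling and the Poincar\'e inequality suffice for Trudinger's equation in weighted Euclidean spaces, and asked whether they are also necessary. Marola and Masson \cite{MM} proved the sufficiency for minimizers in geodesic metric spaces. Harnack inequalities for quasiminimizers in metric spaces were obtained in \cite{KMMP} for $p=2$, $q=1$, and in \cite{Her} for $p>2$, $q=1$. All of these results concern sufficiency with the scaling $r^p$. Theorem \ref{classical} answers the question of Kinnunen and Kuusi in the setting of upper gradients, which includes complete weighted Riemannian manifolds. We are not aware of an earlier converse for $p\ne2$, or of a nonlinear parabolic characterization with a general scale function.

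\section{Preliminaries}

\subsection{Doubling measure and scale function}
Throughout, $X=(X,d,\mu)$ is a proper metric space with a Borel regular measure that is positive and finite on balls. The measure is \emph{doubling} if
\begin{equation}\tag{VD}\label{VD}
\mu(B(x,2r))\le C\mu(B(x,r))\qquad\text{for all }x\in X,\ r>0.
\end{equation}
In that case there is $n>0$ such that
\begin{equation}\label{dim}
\mu(B(y,s))\ge c(s/r)^n\mu(B(x,r))\qquad\text{for }y\in B(x,2r),\ 0<s\le r.
\end{equation}
A \emph{scale function} is an increasing bijection $\Psi$ of $(0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{scale}
C^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{\beta_2},\qquad 0<r\le R.
\end{equation}

\subsection{Notation}
We fix $1<p<\infty$, $0<q\le p-1$ and a scale function $\Psi$, and put
\[
\gamma=p-1-q\ge0,\qquad T(k,r)=k^{-\gamma}\Psi(r).
\]
Thus $T(k,r)$ is the natural time scale at level $k$ and radius $r$. We write $d\nu=d\mu\,dt$, $u(t)=u(\cdot,t)$, $a_\pm=\max\{\pm a,0\}$, and $B_r=B(x,r)$ when the center is clear. The mean of $f$ over $B$ is $f_B$. Relations between functions are understood almost everywhere. The symbol $\lesssim$ hides a constant depending only on $p$, $q$, the constants in \eqref{scale}, and the constants in the hypotheses currently in force.

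For a function $u$ on an open subset of $X\times\R$, let $u^*(z)$ be the infimum of $\esssup_Gu$ over the neighborhoods $G$ of $z$. If $G$ is open and $\esssup_Gu>k$, then $u^*>k$ at some point of $G$.

\subsection{Upper gradients and Newtonian spaces}
A Borel function $g\geq0$ is an upper gradient \cite{HeK} of $f$ if, for every rectifiable curve, the integral of $g$ along the curve bounds the difference of the values of $f$ at its endpoints. For open $\Omega\subset X$, the Newtonian space $\N(\Omega)$ consists of the functions in $L^p(\Omega)$ with an upper gradient in $L^p(\Omega)$. The minimal $p$-weak upper gradient of $f$ is denoted by $g_f$. We use the sum, product and chain rules for $g_f$, and the following facts. See \cite{BjB} for the first two.
\begin{enumerate}
\item[(G1)] We have $g_f=g_h$ in any set where $f-h$ is constant.
\item[(G2)] The functional $f\mapsto\int_\Omega g_f^p\,d\mu$, set to be $\infty$ when $f$ has no representative in $\N(\Omega)$, is convex and lower semicontinuous on $L^p(\Omega)$.
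\item[(G3)] If \eqref{VD} holds, then $\N(X)$ is separable and compactly supported Lipschitz functions are dense in it \cite{ACD,AGS}.
\end{enumerate}

\subsection{Poincar\'e's inequality and the capacity bound}
The \emph{Poincar\'e inequality} with scale $\Psi$ holds if there are $C,\lambda\ge1$ such that
\begin{equation}\tag{PI}\label{PI}
\int_{B_r}|f-f_{B_r}|^p\,d\mu\le C\Psi(r)\int_{B_{\lambda r}}g_f^p\,d\mu
\end{equation}
for all balls and all $f\in\N(B_{\lambda r})$. It implies
\begin{equation}\label{PI0}
\int_{B_r}|f|^p\,d\mu\lesssim\frac{\Psi(r)}{\alpha}\int_{B_{\lambda r}}g_f^p\,d\mu\quad\text{if }\mu(\{f=0\}\cap B_r)\ge\alpha\mu(B_r).
\end{equation}
A \emph{cutoff for} $B_r\subset B_R$ is a function $\varphi\in\N(X)$ with $0\le\varphi\le1$, $\varphi=1$ in $B_r$ and $\varphi=0$ outside $B_R$. The \emph{capacity bound} holds if every pair $B_r\subset B_{2r}$ has a cutoff with
\begin{equation}\tag{Cap}\label{Cap}
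\int_Xg_\varphi^p\,d\mu\le C\,\frac{\mu(B_r)}{\Psi(r)}.
\end{equation}
Suppose that $\Psi(r)=r^p$ and that \eqref{VD} holds. Then Lipschitz cutoffs give \eqref{Cap}, and \eqref{PI} is equivalent to the usual weak $(1,p)$-Poincar\'e inequality \cite{HaK}.

\subsection{Parabolic quasiminimizers}
Let $I$ be an open interval. We write $u\in L^p_{\rm loc}(I;\N_{\rm loc}(\Omega))$ if $u$ is measurable in $\Omega\times I$ and $\|u(t)\|_{\N(\Omega')}^p$ is locally integrable in $t$ for every $\Omega'\Subset\Omega$. By (G2), this norm is measurable in $t$, and $g_u(x,t)=g_{u(t)}(x)$ has a jointly measurable version. Under \eqref{VD}, separability makes such functions strongly measurable in the Newtonian norm.

A time is \emph{regular} if it is a Lebesgue point of $t\mapsto u(t)\in L^p(\Omega')$ for every $\Omega'\Subset\Omega$. Almost all times are regular. A constant bound for $u$ in an open cylinder holds on each of its regular time slices.

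\begin{definition}
A nonnegative $u\in L^p_{\rm loc}(I;\N_{\rm loc}(\Omega))$ is a \emph{$K$-quasiminimizer} in $\Omega\times I$, where $K\ge1$, if
\begin{equation}\label{qmin}
\int u^q\frac{\partial\phi}{\partial t}\,d\nu+\frac1K\int_{\{\phi\ne0\}}g_u^p\,d\nu\le K\int_{\{\phi\ne0\}}g_{u+\phi}^p\,d\nu
\end{equation}
for all Lipschitz $\phi$ with compact support in $\Omega\times I$. It is a \emph{minimizer} if this holds with both $1/K$ and $K$ replaced by $1/p$.
\end{definition}

Minimizers are $p$-quasiminimizers. On a Riemannian manifold they are the nonnegative weak solutions of \eqref{pde}. By Young's inequality, nonnegative solutions of the corresponding equations with measurable, uniformly elliptic coefficients are quasiminimizers.

The next lemma allows test functions that depend on $u$.

\begin{lemma}[Test functions]\label{test}
Assume \eqref{VD}, and let $u$ be a $K$-quasiminimizer in $\Omega\times I$. If $\phi\in L^p(I;\N(X))$ vanishes outside a compact subset of $\Omega\times I$, then the limit
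\[
L(\phi)=\lim_{h\downarrow0}\int\phi\,\frac{u^q(t)-u^q(t-h)}h\,d\nu
\]
exists. For every bounded Borel function $m=m(t)\ge0$,
\begin{equation}\label{weighted}
L(m\phi)+\frac1K\int_{\{\phi\ne0\}}m\,g_u^p\,d\nu\le K\int_{\{\phi\ne0\}}m\,g_{u-\phi}^p\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
All functions below vanish outside a fixed compact subset of $\Omega\times I$. For Lipschitz $\phi$ put $L(\phi)=-\int u^q\partial_t\phi\,d\nu$. Applying \eqref{qmin} to multiples of $\pm\phi$ gives $|L(\phi)|\le C_u\|g_\phi\|_{L^p}$. By (G3), $L$ extends continuously to the functions in the statement.

Let $\phi^h(t)=h^{-1}\int_t^{t+h}\phi(s)\,ds$. Then $L(\phi^h)$ equals the integral in the definition of the limit. This is clear for Lipschitz $\phi$, and it extends by continuity because $u^q\in L^{p/(p-1)}_{\rm loc}$. Since $\phi^h\to\phi$ in $L^p(I;\N(X))$, the limit exists and equals $L(\phi)$.

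Take Lipschitz functions $\phi_j\to\phi$, and numbers $\eps_j\to0$ with $\|\phi_j-\phi\|_{L^p}/\eps_j\to0$. Put $\tilde\phi_j=(\phi_j-\eps_j)_+-(\phi_j+\eps_j)_-$. The indicators of $\{\tilde\phi_j\ne0\}$ converge in measure to that of $\{\phi\ne0\}$, and
\[
g_{\tilde\phi_j-\phi}\le2g_{\phi_j-\phi}+g_\phi1_{\{|\phi_j|\le\eps_j\}}\to0\quad\text{in }L^p
\]
by (G1). Thus \eqref{qmin} for $-\tilde\phi_j$ gives \eqref{weighted} with $m=1$. For general $m$, apply this to $\phi1_{\{m>s\}}$ and integrate over $s>0$.
\end{proof}

\subsection{Harnack inequalities}
We use the intrinsic form of \cite{DiB}. The parameter $\delta$ measures how long the function must have existed before the reference time.

\begin{definition}\label{defH}
Let $\delta>0$. A class of functions satisfies $H(\delta)$ if there are $c>0$ and $A,C_H\ge1$ with the following property. Let $r,k>0$ and $T=T(k,r)$, and let $u$ belong to the class in $B(x_0,Ar)\times I$, where $(t_0-\delta T,t_0]\subset I$. If $u^*(x_0,t_0)>k$, then
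\[
u\ge k/C_H\qquad\text{in }B(x_0,r)\times\bigl(I\cap(t_0+cT,\,t_0+2cT)\bigr).
\]
\end{definition}

When $q=p-1$, the time scale does not depend on $k$, and we also consider Moser's form of the inequality. It asks for constants $A,C$ such that every $u$ of the class in $B_{Ar}\times(s,s+4\Psi(r))$ satisfies
\begin{equation}\tag{M}\label{M}
\esssup_{B_r\times(s+\Psi(r),\,s+2\Psi(r))}u\le C\essinf_{B_r\times(s+3\Psi(r),\,s+4\Psi(r))}u.
\end{equation}

\section{Estimates obtained from the Harnack inequality}\label{nec}

In this section we derive \eqref{VD}, \eqref{PI} and \eqref{Cap} from the Harnack inequality for minimizers. We first need a supply of minimizers in a space about which nothing is known.

We use the theorem of Crandall and Liggett \cite{CL}. Let $\mathcal A$ be an accretive, possibly multivalued, operator in a Banach space, and suppose that the range of $\mathrm{Id}+h\mathcal A$ contains $\overline{D(\mathcal A)}$ for all $h>0$. Then, for $w_0\in\overline{D(\mathcal A)}$, the iterates $(\mathrm{Id}+h\mathcal A)^{-\lceil t/h\rceil}w_0$ converge as $h\to0$, locally uniformly in $t\ge0$. Our proof of accretivity follows an idea of B\'enilan and Crandall \cite{BC}.

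\begin{lemma}[Existence]\label{exist}
Let $U\subset V$ be bounded open sets, $0<\eps<1$, and $u_0\in\N(V)$ with $\eps\le u_0\le1$. Put
\[
E(v)=\int_Vg_v^p\,d\mu,\qquad\mathcal K=\{v\in\N(V):v=u_0\text{ in }V\setminus U\}.
\]
There is $u:V\times\R\to[\eps,1]$, with $u(t)\in\mathcal K$ for all $t$ and $u(t)=u_0$ for $t\le0$, that has the following properties.
\begin{enumerate}
\item[(i)] It is a minimizer in $U\times(0,\infty)$, and also in $B\times\R$ for every ball $B\subset U$ in which $u_0$ is constant.
\item[(ii)] For $t>0$,
\[
\int_V\bigl|u(t)^{(q+1)/2}-u_0^{(q+1)/2}\bigr|^2\,d\mu\le C(p,q)\,t\,E(u_0).
\]
\item[(iii)] If $u_0=\eps$ in $V\setminus U$, then for $t>0$,
\[
\int_V(u(t)^q-\eps^q)\,d\mu\le\mu(\{u_0>\eps\}),\qquad\int_0^\infty E(u(s))\,ds\le p\,\mu(\{u_0>\eps\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A\subset L^1(V)\times L^1(V)$ consist of the pairs $(v^q,z)$ such that $v\in\mathcal K$, $\eps\le v\le1$, $z\in L^\infty(V)$ and
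\begin{equation}\label{subdiff}
\frac1pE(v)\le\frac1pE(\tilde v)+\int_Vz(v-\tilde v)\,d\mu\qquad\text{for all bounded }\tilde v\in\mathcal K.
\end{equation}

\emph{Range condition.} Given $h>0$ and $\eps^q\le w\le1$, minimize
\[
\frac1pE(v)+\frac1h\int_V\Bigl(\frac{|v|^{q+1}}{q+1}-wv\Bigr)d\mu
\]
over $\mathcal K$. Truncation to $[\eps,1]$ preserves $\mathcal K$ and does not increase this functional. By (G2), there is therefore a minimizer $v$ with values in $[\eps,1]$. By convexity it satisfies \eqref{subdiff} with $z=(w-v^q)/h$. Hence $w$ is in the range of $\mathrm{Id}+h\mathcal A$.

\emph{Accretivity.} Let $(v_1^q,z_1),(v_2^q,z_2)\in\mathcal A$, and put $\zeta=\min\{(v_1-v_2)_+,s\}$ with $s>0$. Then $v_1-\zeta$ and $v_2+\zeta$ belong to $\mathcal K$. By (G1), their upper gradients are $g_{v_2}$ and $g_{v_1}$ in $\{0<v_1-v_2<s\}$, and $g_{v_1}$ and $g_{v_2}$ elsewhere. The sum of the energies is thus unchanged, and \eqref{subdiff} gives $\int_V(z_1-z_2)\zeta\,d\mu\ge0$. Divide by $s$, let $s\to0$, and then interchange the indices. We obtain
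\[
\int_V(z_1-z_2)\operatorname{sign}(v_1^q-v_2^q)\,d\mu\ge0,
\]
so $\mathcal A$ is accretive in $L^1(V)$.

\emph{Convergence.} Define $u_j^q=(\mathrm{Id}+h\mathcal A)^{-j}u_0^q$. Taking $\tilde v=u_{j-1}$ in \eqref{subdiff} and summing, we find $E(u_j)\le E(u_0)$ and
\begin{equation}\label{discrete}
\begin{split}
\frac1h\sum_{j\ge1}\int_V\bigl|u_j^{(q+1)/2}&-u_{j-1}^{(q+1)/2}\bigr|^2d\mu\\
&\le\frac Ch\sum_{j\ge1}\int_V(u_j^q-u_{j-1}^q)(u_j-u_{j-1})\,d\mu\le CE(u_0).
\end{split}
\end{equation}
The term $j=1$ shows that $u_0^q\in\overline{D(\mathcal A)}$. Put $u^{(h)}(t)=u_{\lceil t/h\rceil}$ for $t>0$ and $u^{(h)}(t)=u_0$ for $t\le0$. By the Crandall--Liggett theorem and boundedness, $u^{(h)}(t)$ converges to some $u(t)$ in every $L^s(V)$, $s<\infty$, locally uniformly in $t$. By (G2), $u(t)\in\mathcal K$ and $E(u(t))\le E(u_0)$. Property (ii) follows from \eqref{discrete} and the Cauchy--Schwarz inequality.

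All values lie in $[\eps,1]$, so \eqref{discrete} also bounds the backward difference quotients of $(u^{(h)})^q$ in $L^2(V\times\R)$. They converge weakly to $\partial_tu^q$. Let $\phi$ be Lipschitz with compact support in $U\times(-S,S)$. Use \eqref{subdiff} with $v=u^{(h)}(t)$ and $\tilde v=u(t)+\phi(t)$, integrate over $(0,S)$, and let $h\to0$. By (G2),
\[
\frac1p\int_0^SE(u)\,dt\le\frac1p\int_0^SE(u+\phi)\,dt+\int_0^S\!\!\int_V\phi\,\partial_tu^q\,d\mu\,dt.
\]
If $u_0$ is constant in $B$ and $\phi$ is supported in $B\times\R$, the same inequality over $(-S,0)$ is trivial. Integration by parts and (G1) give (i).

In the situation of (iii) we have $(\eps^q,0)\in\mathcal A$. The first bound follows because the resolvents are contractions. For the second, let $\Theta(a)=\int_\eps^a(s-\eps)\,d(s^q)$, which is a convex function of $a^q$. The choice $\tilde v=\eps$ in \eqref{subdiff} gives
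\[
\frac hpE(u_j)\le\int_V(u_{j-1}^q-u_j^q)(u_j-\eps)\,d\mu\le\int_V\bigl(\Theta(u_{j-1})-\Theta(u_j)\bigr)\,d\mu.
\]
Sum over $j$, use $0\le\Theta\le1$ on $[\eps,1]$ and $\Theta(\eps)=0$, and pass to the limit.
\end{proof}

For the rest of this section we assume that minimizers satisfy $H(\delta)$ for one value of $\delta$, with constants $c,A,C_H$. The assumption will be used only for intervals $I$ that are unbounded from above.

We begin with an initial function that has a plateau. Continuing such a solution to negative times is a device from the linear theory \cite{Gri,SC}. Fix $x\in X$ and $r>0$, let $U\supset B_{2Ar}$, and let $u$ be given by Lemma \ref{exist} with
\begin{equation}\label{plateau}
u_0=\max\bigl\{\eps,\min\{1,\,2-d(\cdot,x)/(Ar)\}\bigr\}.
\end{equation}
Then $u$ is a minimizer in $B_{Ar}\times\R$, and it equals $1$ there for $t\le0$. We claim that, for every $j\geq0$,
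\begin{equation}\label{persist}
u\ge(2C_H)^{-j}\qquad\text{in }B_r\times(-\infty,\,2jc\Psi(r)).
\end{equation}
This is clear for $j=0$. To pass from $j$ to $j+1$, apply $H(\delta)$ with $k=\frac12(2C_H)^{-j}$ at all points $(x,t)$ with $t<2jc\Psi(r)$, and note that $T(k,r)\ge\Psi(r)$. The bound \eqref{persist} does not depend on $\eps$, $U$ or $V$, so we may choose these afterwards.

\begin{lemma}[Doubling]\label{lemVD}
Suppose that $q=p-1$, or that minimizers satisfy $H(\delta')$ for every $\delta'>0$. Then \eqref{VD} holds.
\end{lemma}

\begin{proof}
Put $R=4Ar$. We first find $t_0>0$, and constants $k,\delta'>0$ independent of $x$, $r$ and $\eps$, such that $H(\delta')$ holds and
\[
u^*(x,t_0)>k,\qquad t_0\ge\delta'T(k,R).
\]
If $q=p-1$, take $\delta'=\delta$ and $t_0=\delta\Psi(R)$. By \eqref{scale} we have $t_0<2jc\Psi(r)$ for a fixed $j$, and $k=\frac12(2C_H)^{-j}$ works by \eqref{persist}. In the other case, take $t_0=c\Psi(r)$ and $k=1/(4C_H)$, and choose $\delta'$ small.

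Let $A'$ and $C_H'$ be the constants in $H(\delta')$. Choose $U=V=B_{A'R}$ and $\eps=k/(2C_H')$. Applying $H(\delta')$ in $U\times(0,\infty)$, we get $u(t)\ge2\eps$ in $B_R$ at some time $t$. Lemma \ref{exist}(iii) now gives
\[
(2^q-1)\eps^q\mu(B_{4Ar})\le\mu(B_{2Ar}).\qedhere
\]
\end{proof}

\begin{lemma}[Capacity bound]\label{lemCap}
If \eqref{VD} holds, then so does \eqref{Cap}.
\end{lemma}

\begin{proof}
Take $U=B_{2Ar}$, $V=B_{3Ar}$ and $\eps=1/(4C_H)$ in \eqref{plateau}. By \eqref{persist} and Lemma \ref{exist}(iii), there is $t\in(0,2c\Psi(r))$ such that $u(t)\ge2\eps$ in $B_r$ and $E(u(t))\lesssim\mu(B_{2Ar})/\Psi(r)$. Hence $\min\{1,u(t)/\eps-1\}$, extended by zero, is a cutoff for $B_r\subset B_{2Ar}$ with energy $\lesssim\mu(B_r)/\Psi(r)$.

Any ball of radius $R$ is covered by a bounded number of balls of radius $R/(2A)$ centered in it. The maximum of their cutoffs satisfies \eqref{Cap}.
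\end{proof}

In the linear case, the Poincar\'e inequality is obtained from a lower bound for the Neumann heat kernel \cite{KS,SC}. We replace this by the displacement estimate (ii), applied to truncations in the manner of Maz'ya. Doubling is not needed here.

\begin{lemma}[Poincar\'e inequality]\label{lemPI}
The inequality \eqref{PI} holds with $\lambda=2A+1$.
\end{lemma}

\begin{proof}
Let $B=B_r$ and $U=V=B_{\lambda r}$. We first show that if $f\in\N(U)$, $0\le f\le1$ and $\mu(\{f=1\}\cap B)\ge\mu(B)/2$, then
\begin{equation}\label{weakPI}
\mu(\{f=0\}\cap B)\lesssim\Psi(r)E(f).
\end{equation}
We may assume that $\Psi(r)E(f)\le c_1\mu(B)$ with a small constant $c_1$, since otherwise there is nothing to prove. Let $u$ be given by Lemma \ref{exist} with $u_0=\max\{f,\eps\}$ and $\eps=1/(4C_H)$. Put $T=T(1/2,2r)$, which is comparable to $\Psi(r)$.

If $c_1$ is small, (ii) shows that for each $t<2\delta T$ we have $u(t)>3/4$ in a subset of $B$ of positive measure. Hence $u^*(x_0,t_0)>1/2$ at some point of $B\times(\delta T,2\delta T)$. Since $B(x_0,2Ar)\subset U$ and $B\subset B(x_0,2r)$, the inequality $H(\delta)$ gives a time $t<2(\delta+c)T$ with $u(t)\ge2\eps$ in $B$. On the other hand, $u_0=\eps$ where $f=0$. A second application of (ii) proves \eqref{weakPI}.

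Now let $f\in\N(U)$ be arbitrary, and subtract a constant so that $0$ is a median of $f$ in $B$. For $j\in\mathbb Z$, apply \eqref{weakPI} to $\min\{1,(2-2^{-j}f)_+\}$. This gives
\[
2^{jp}\mu(\{f\ge2^{j+1}\}\cap B)\lesssim\Psi(r)\int_{U\cap\{2^j<f<2^{j+1}\}}g_f^p\,d\mu.
\]
Summing over $j$ yields $\int_Bf_+^p\,d\mu\lesssim\Psi(r)E(f)$. The same argument applies to $-f$, and \eqref{PI} follows.
\end{proof}

\section{Estimates obtained from the geometry}\label{suff}

In this section we assume \eqref{VD}, \eqref{PI} and \eqref{Cap}, and prove the Harnack inequality for $K$-quasiminimizers. Constants may now depend on $K$. We start with two inequalities that do not involve time.

\begin{lemma}[Faber--Krahn inequality]\label{FK}
Let $r\le r'<R\le2r$, $\xi>0$ and $f\in\N(B_R)$. If $\mu(\{f\ne0\}\cap B_R)\le\xi\mu(B_r)$, then
\[
\int_{B_{r'}}|f|^p\,d\mu\lesssim\Bigl(\frac{r\,\xi^{1/n}}{R-r'}\Bigr)^{\beta_1}\int_{B_R}\bigl(\Psi(r)g_f^p+|f|^p\bigr)\,d\mu.
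\]
\end{lemma}

\begin{proof}
Put $s=C_1\xi^{1/n}r$ with a large constant $C_1$. If $\lambda s\ge R-r'$, the claim is trivial. Otherwise \eqref{dim} shows that $f$ vanishes in at least half of $B(y,s)$ for every $y\in B_{r'}$. Apply \eqref{PI0} in these balls, sum over a maximal $s$-separated subset of $B_{r'}$, and use $\Psi(s)\lesssim(s/r)^{\beta_1}\Psi(r)$.
\end{proof}

For $\Psi(r)=r^p$, Lipschitz cutoffs suffice in the next lemma. In general the lemma is a version of the theorem of Eriksson-Bique \cite{EB}. We include a proof in our setting, following his idea of blending a function into zero along a Whitney cover.

\begin{lemma}[Cutoff functions]\label{CS}
For $0<r<R$ there is a cutoff $\varphi$ for $B_r\subset B_R$, vanishing outside a compact subset of $B_R$, such that for all $f\in\N(B_R)$,
\[
\int_{B_R}|f|^pg_\varphi^p\,d\mu\lesssim\int_{B_R\setminus B_r}g_f^p\,d\mu+\frac1{\Psi(R-r)}\int_{B_R}|f|^p\,d\mu.
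\]
\end{lemma}

\begin{proof}
By truncation we may assume that $f$ is bounded. In the first two steps, $B$ is a ball of radius $s$, $f\in\N(4B)$, and
\[
\mathcal N(f)=\int_{4B}g_f^p\,d\mu+\frac1{\Psi(s)}\int_{4B}|f|^p\,d\mu.
\]

\emph{Step 1.} We find a bounded $h\in\N(X)$ with $h=f$ in $B$, $h=0$ outside $2B$, and $\int_Xg_h^p\,d\mu\lesssim\mathcal N(f)$.

For $0<\eps\le s$ put $\rho(y)=(\eps+\dist(y,B))/(100\lambda)$. Cover $3B$ by finitely many balls $B^i=B(y_i,\rho(y_i))$, $y_i\in3B$, such that the balls $\frac15B^i$ are disjoint. The balls $10\lambda B^i$ lie in $4B$ and have bounded overlap. Write $j\sim i$ if $2B^i$ meets $2B^j$. In that case the radii are comparable and $B^j\subset10B^i$.

Let $\varphi_i$ be the cutoff for $B^i\subset2B^i$ from \eqref{Cap}, and put $\psi_i=\varphi_i/\max\{1,\sum_j\varphi_j\}$. Then $\sum_i\psi_i=1$ in $\bigcup_iB^i$ and $\int g_{\psi_i}^p\,d\mu\lesssim\mu(B^i)/\Psi(\rho(y_i))$. Let $c_i=f_{B^i}$ if $\dist(y_i,B)\le s/2$, and $c_i=0$ otherwise. The function $h_\eps=\sum_ic_i\psi_i$ vanishes outside $2B$, satisfies $|h_\eps|\le\|f\|_\infty$, and
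\[
\int_{B^i}g_{h_\eps}^p\,d\mu\lesssim\frac{\mu(B^i)}{\Psi(\rho(y_i))}\sum_{j\sim i}|c_i-c_j|^p.
\]
If both $c_i$ and $c_j$ are means, \eqref{PI} bounds the corresponding term by $C\int_{10\lambda B^i}g_f^p\,d\mu$. If only one is a mean, then $\rho(y_i)$ is comparable to $s$, and the term is at most $C\Psi(s)^{-1}\int_{10B^i}|f|^p\,d\mu$. Hence $\int g_{h_\eps}^p\,d\mu\lesssim\mathcal N(f)$.

The balls that meet $B$ have radii comparable to $\eps$. Thus, for small $\eps$, \eqref{PI} also gives $\int_B|h_\eps-f|^p\,d\mu\lesssim\Psi(\eps)\mathcal N(f)$. By (G2), a weak $L^p$ limit point of $h_\eps$ as $\eps\to0$ is the required function.

\emph{Step 2.} By (G2) there is a cutoff $\varphi_B$ for $B\subset2B$ of least energy. For small $t>0$, the functions
\[
1-(1-\varphi_B)(1-t|h|^p)\qquad\text{and}\qquad\varphi_B(1-t|f-h|^p)
\]
are cutoffs for the same pair. Their upper gradients are at most
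\[
(1-t|v|^p)g_{\varphi_B}+tp|v|^{p-1}g_v1_{2B},
\]
with $v=h$ and $v=f-h$, respectively. Compare the energies and let $t\to0$. For both choices of $v$ we get
\[
\int_{2B}|v|^pg_{\varphi_B}^p\,d\mu\le p\int_{2B}|v|^{p-1}g_{\varphi_B}^{p-1}g_v\,d\mu.
\]
H\"older's inequality and Step 1 now give $\int_{2B}|f|^pg_{\varphi_B}^p\,d\mu\lesssim\mathcal N(f)$.

\emph{Step 3.} Put $s=(R-r)/20$, choose a maximal $s$-separated set $\{x_i\}$ in $B_{r+10s}$, and let $\varphi=\max_i\varphi_{B(x_i,s)}$. Then $\varphi=1$ in $B_{r+10s}$ and $\varphi=0$ outside $B_{r+12s}$. Only the indices with $d(x_i,x)>r+8s$ contribute to $g_\varphi$. For these, the balls $B(x_i,4s)$ lie in $B_R\setminus B_r$ and have bounded overlap. Summing the estimates of Step 2 finishes the proof.
\end{proof}

We turn to quasiminimizers. Define, for $a\ge0$,
\[
G_+(a)=\int_1^a(s-1)_+\,d(s^q),\qquad G_-(a)=\int_a^1(1-s)_+\,d(s^q).
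\]
These are nonnegative convex functions of $a^q$, and $G_-$ is nonincreasing. They vanish when $(a-1)_\pm=0$, and since $q+1\le p$,
\begin{equation}\label{G}
\min\{(a-1)_\pm,1\}^2\lesssim G_\pm(a)\lesssim1+(a-1)_\pm^p.
\end{equation}
A \emph{level function} is a positive continuous function $\ell(t)$. We require it to be constant when we use the sign $+$, and nonincreasing when we use the sign $-$.

The proof of the next estimate uses Widman's hole filling \cite{Wid}. We sum the resulting inequalities with geometric weights, so that the same weight appears at both ends of the time interval.

\begin{lemma}[Energy estimate]\label{energy}
Let $u$ be a $K$-quasiminimizer in $\Omega\times I$, and let $r<R$ with $\overline B_R\subset\Omega$. There is a function $\omega$ on $X$ with $1_{B_r}\le\omega\le1_{B_R}$ such that, for all regular times $t_1<t_2$, all level functions $\ell$, and $v=(u/\ell-1)_\pm$,
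\begin{equation}\label{E}
\begin{split}
\Bigl[\int\omega\,G_\pm(u/\ell)\,d\mu\Bigr]_{t_1}^{t_2}+\frac1K\int_{t_1}^{t_2}\!\!&\int_{B_r}\ell^\gamma g_v^p\,d\mu\,dt\\
&\le\frac C{\Psi(R-r)}\int_{t_1}^{t_2}\!\!\int_{B_R}\ell^\gamma v^p\,d\mu\,dt.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le r'<r''\le R$, and let $\varphi$ be the cutoff for $B_{r'}\subset B_{r''}$ from Lemma \ref{CS}. Let $\chi\ge0$ be Lipschitz with compact support in $(t_1,t_2)$. We use \eqref{weighted} with
\[
\phi=\pm\varphi\ell v1_{(t_1,t_2)},\qquad m=\chi\ell^{-q-1}.
\]
Lemma \ref{CS} shows that $\phi$ is admissible.

The derivative of $G_\pm(u/\ell)$ with respect to $u^q$ is $\pm\ell^{-q}v$. We use convexity, as in \cite{AL}, and then the monotonicity of $\ell$:
\begin{align*}
\pm\ell(t)^{-q}v(t)\bigl(u^q(t)-u^q(t-h)\bigr)&\ge G_\pm\Bigl(\frac{u(t)}{\ell(t)}\Bigr)-G_\pm\Bigl(\frac{u(t-h)}{\ell(t)}\Bigr)\\
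&\ge G_\pm\Bigl(\frac{u(t)}{\ell(t)}\Bigr)-G_\pm\Bigl(\frac{u(t-h)}{\ell(t-h)}\Bigr).
\end{align*}
It follows that $L(m\phi)\ge-\int\chi'\varphi\,G_\pm(u/\ell)\,d\nu$.

In $\{\phi\ne0\}$ we have $g_u=\ell g_v$ and $u-\phi=\ell\pm\ell(1-\varphi)v$. Hence $g_{u-\phi}\le\ell((1-\varphi)g_v+vg_\varphi)$ there. Apply Lemma \ref{CS} to the last term, and let $\chi$ tend to the indicator of $(t_1,t_2)$. Write $e(\rho)=\int_{t_1}^{t_2}\int_{B_\rho}\ell^\gamma g_v^p\,d\mu\,dt$, and let $S$ be the double integral on the right side of \eqref{E}. We obtain
\begin{equation}\label{hole}
\Bigl[\int\varphi\,G_\pm(u/\ell)\,d\mu\Bigr]_{t_1}^{t_2}+\Bigl(C_1+\frac1K\Bigr)e(r')\le C_1e(r'')+\frac{C_1S}{\Psi(r''-r')}.
\end{equation}

Put $\vartheta=C_1/(C_1+1/K)$, and fix $\sigma<1$ with $\sigma^{\beta_2}>\vartheta$. Use \eqref{hole} for the consecutive radii $r_j=R-\sigma^j(R-r)$, with cutoffs $\varphi_j$. Multiply by $(1-\vartheta)\vartheta^j$ and sum over $j\ge0$. Since $e(R)<\infty$, the terms containing $e$ telescope and leave $e(r)/K$ on the left. The last terms are summable by \eqref{scale}. This is \eqref{E} with $\omega=(1-\vartheta)\sum_j\vartheta^j\varphi_j$.
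\end{proof}

A level function $\ell$ and a radius $r$ determine a \emph{clock}, the measure $d\tau=dt/T(\ell(t),r)$. For an interval $J$, we denote by $J'$ its later half with respect to this measure. We now run De Giorgi's iteration in this time variable.

\begin{lemma}[De Giorgi's lemma]\label{DG}
For every $\sigma\in(0,1]$ there is $\eps_0(\sigma)\in(0,1)$ with the following property. Let $u$ be a $K$-quasiminimizer in $\Omega\times I$, let $\overline B_{2r}\subset\Omega$ and $J\Subset I$, and let $\tau$ be the clock of $\ell$ and $r$. If $\sigma\le\tau(J)\le1$ and
\[
\int_J\fint_{B_{2r}}(u/\ell-1)_\pm^p\,d\mu\,d\tau\le\eps_0(\sigma),
\]
then $(u/\ell-1)_\pm\le1/2$ in $B_r\times J'$. In particular, $u$ is locally bounded.
\end{lemma}

\begin{proof}
Put $c_j=1\pm\frac12(1-2^{-j})$, $v_j=(u/\ell-c_j)_\pm$ and $r_j=(1+2^{-j})r$. Let $J_j$ be the final part of $J$ with $\tau(J_j)=\frac12(1+2^{-j})\tau(J)$, and set
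\[
Y_j=\frac1{\mu(B_r)}\int_{J_j}\int_{B_{r_j}}v_j^p\,d\mu\,d\tau.
\]
In this proof $C$ may depend on $\sigma$, and $D>1$ denotes a constant that may change from line to line.

Choose a regular $t_1\in J_j\setminus J_{j+1}$ with $\int_{B_{r_j}}v_j(t_1)^p\,d\mu\le C2^jY_j\mu(B_r)$. Where $v_{j+1}>0$ we have $v_j\ge2^{-j-2}$. Hence \eqref{G} gives $G_\pm(u/(c_{j+1}\ell))\le CD^jv_j^p$. By \eqref{E}, with the level function $c_{j+1}\ell$ and the radii $r_{j+1}<r_j$,
\begin{multline*}
\esssup_{J_{j+1}}\int_{B_{r_{j+1}}}G_\pm\Bigl(\frac u{c_{j+1}\ell}\Bigr)d\mu+\Psi(r)\int_{J_{j+1}}\int_{B_{r_{j+1}}}g_{v_{j+1}}^p\,d\mu\,d\tau\\
\le CD^jY_j\mu(B_r).
\end{multline*}
By the lower bound in \eqref{G}, for almost every $t\in J_{j+1}$,
\[
\mu(\{v_{j+2}(t)>0\}\cap B_{r_{j+1}})\le CD^jY_j\mu(B_r).
\]
Apply Lemma \ref{FK} to $v_{j+2}(t)$, use $g_{v_{j+2}}\le g_{v_{j+1}}$, and integrate. This gives
\[
Y_{j+2}\le CD^jY_j^{1+\beta_1/n}.
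\]
Thus $Y_{2j}\to0$ if $Y_0$ is small enough, which proves the first claim.

For the second claim, fix a point, a small radius $r$ and a large constant $\ell$. Choose $J$ with $\tau(J)=1$ so that the point is interior to $B_r\times J'$. With the sign $+$, the integral in the hypothesis is $O(\ell^{\gamma-p})$ as $\ell\to\infty$, and $\gamma<p$.
\end{proof}

Next we show that positivity spreads to a larger ball. For $\gamma>0$, the decreasing level function below plays the role of the change of variables of DiBenedetto, Gianazza and Vespri \cite{DGV}.

\begin{lemma}[Expansion of positivity]\label{expand}
For every $\alpha\in(0,1]$ there is $b(\alpha)>0$, and for every $a\in(0,b(\alpha))$ there is $\eta=\eta(\alpha,a)\in(0,1)$, such that the following holds. Let $u$ be a $K$-quasiminimizer in $B_{9\lambda r}\times I$, let $t_0$ be a regular time, and let $k>0$. If
\[
\mu(\{u(t_0)\ge k/\eta\}\cap B_r)\ge\alpha\mu(B_r),
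\]
then
\[
u\ge k\qquad\text{in }B_{2r}\times\bigl(I\cap(t_0+aT(k,r),\,t_0+b(\alpha)T(k,r))\bigr).
\]
\end{lemma}

\begin{proof}
Assume that $t_0=0$, and put $k_0=k/\eta$.

\emph{Step 1.} There are $\theta,\eps\in(0,1)$, depending on $\alpha$, such that
\begin{equation}\label{prop}
\mu(\{u(t)\ge\eps\ell\}\cap B_{2r})\ge\tfrac\alpha4\mu(B_r)
\end{equation}
for all constants $0<\ell\le k_0$ and all regular times $0<t\le\theta T(\ell,r)$. Indeed, \eqref{E} with the sign $-$ and the radii $r<2r$ gives
\[
\int\omega\bigl(G_-(0)-G_-(u(t)/\ell)\bigr)\,d\mu\ge(\alpha G_-(0)-C\theta)\mu(B_r).
\]
Since $G_-(0)-G_-(s)\le\min\{s^q,G_-(0)\}$, this implies \eqref{prop} for small $\theta$ and $\eps$.

\emph{Step 2.} Define a nonincreasing function $\kappa$ on an interval $I_0$ by
\begin{align*}
\kappa(t)&=k_0,&I_0&=(0,\theta\Psi(r)),&&\text{if }\gamma=0,\\
\kappa(t)&=(\theta\Psi(r)/t)^{1/\gamma},&I_0&=(\theta T(k_0,r),\infty),&&\text{if }\gamma>0.
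\end{align*}
In both cases \eqref{prop} holds with $\ell=\kappa(t)$ at the regular times $t\in I_0\cap I$. For an integer $m$ to be chosen, put
\[
\ell_j=2^{-j}\eps\kappa,\qquad v_j=(u/\ell_j-1)_-,\qquad 0\le j\le m.
\]
Let $\tau$ be the clock of $\ell_m$ and $2r$, and let $J\Subset I_0\cap I$ satisfy $\sigma\le\tau(J)\le1$.

Apply \eqref{E} with $\ell_j$ and the radii $4\lambda r<8\lambda r$, and multiply by the constant $(\ell_m/\ell_j)^\gamma\le1$. Since $v_j$ and $G_-$ are bounded by $1$, we get
\[
\Psi(r)\int_J\int_{B_{4\lambda r}}g_{v_j}^p\,d\mu\,d\tau\lesssim\mu(B_r),
\]
uniformly in $j$ and $m$. The function $w=\sum_{j<m}\min\{2v_j,1\}$ vanishes where $u\ge\ell_0$, and equals $m$ where $u\le\ell_m$. The upper gradients of its summands live on the disjoint sets $\{\ell_{j+1}<u<\ell_j\}$, so $g_w^p\le2^p\sum_{j<m}g_{v_j}^p$. By \eqref{prop}, we may apply \eqref{PI0} to $w(t)$ in $B_{4r}$. Therefore
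\[
\int_J\fint_{B_{4r}}v_m^p\,d\mu\,d\tau\le m^{-p}\int_J\fint_{B_{4r}}w^p\,d\mu\,d\tau\le C(\alpha)m^{1-p}.
\]
Choose $m=m(\alpha,\sigma)$ so that this is at most $\eps_0(\sigma)$. Lemma \ref{DG} gives
\begin{equation}\label{lower}
u\ge2^{-m-1}\eps\kappa(t)\qquad\text{in }B_{2r}\times J'.
\end{equation}

\emph{Step 3.} If $\gamma=0$, put $b(\alpha)=\theta$ and use intervals $J$ of length $a\Psi(r)$. Then $\tau(J)\le1$, and we can take $\sigma$ to be a fixed multiple of $a$. The halves $J'$ cover $I\cap(a\Psi(r),\theta\Psi(r))$, so \eqref{lower} is the claim with $\eta=2^{-m-1}\eps$.

If $\gamma>0$, use intervals with $\tau(J)=\sigma=1$, so that $m$ depends only on $\alpha$. The clock is a multiple of $dt/t$, and the ratio of the endpoints of such an interval is at most a constant $C_\alpha$. Hence \eqref{lower} holds in $B_{2r}$ for almost all $t\in I$ with
\[
t>C_\alpha\theta T(k_0,r)=C_\alpha\theta\eta^\gamma T(k,r).
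\]
Choose $\eta$ so that $C_\alpha\theta\eta^\gamma\le a$, and put $b(\alpha)=\theta(2^{-m-1}\eps)^\gamma$. The right side of \eqref{lower} is at least $k$ for $t\le b(\alpha)T(k,r)$, and the claim follows.
\end{proof}

It remains to turn a large value at one point into information on a set of positive measure. For this we use a selection argument of Krylov--Safonov type, as in \cite{DiB,DGV}.

\begin{theorem}[Harnack inequality]\label{harnack}
The $K$-quasiminimizers satisfy $H(\delta)$ for every $\delta>0$, with $A=10\lambda$. If $q=p-1$, the constant $c$ can be chosen arbitrarily small.
\end{theorem}

\begin{proof}
We first fix the constants. By \eqref{scale} there is $C_0$ with $\sum_{j\ge1}\Psi(2^{-j}\rho)\le C_0\Psi(\rho)$ for all $\rho$. In the notation of Lemma \ref{expand}, choose
\begin{gather*}
b=b(1),\qquad0<a\le\frac b{4C_0+5},\qquad\eta=\eta(1,a),\\
\alpha=\eps_0(1)(\eta/2)^p,\qquad a_1=\min\{a,b(\alpha)/2\},\qquad\eta_1=\eta(\alpha,a_1).
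\end{gather*}
Fix an integer $m\ge2$ such that $2^\gamma(1+C_0)\Psi(2^{-m}\rho)\le\min\{a,\delta/2\}\Psi(\rho)$ for all $\rho$. Put
\[
\kappa=\tfrac12\eta_1\eta^{m-1},\qquad c=(2C_0+2)a\kappa^{-\gamma},\qquad C_H=1/\kappa.
\]
Let $u,x_0,t_0,r,k$ and $T=T(k,r)$ be as in Definition \ref{defH}. We may assume that $t_0+cT\in I$.

\emph{Selection of a point.} Put $M_i=\eta^{-i}k$, $\rho_i=2^{-i-m}r$ and $T_i=T(M_i/2,\rho_i)$. By the choice of $m$,
\begin{equation}\label{sumT}
\sum_{i\ge0}T_i\le\min\{a,\delta/2\}\,T.
\end{equation}
Given a point $(x_i,t_i)$ with $u^*(x_i,t_i)>M_i$, let
\[
J_i=(t_i-\tfrac34T_i,\,t_i+\tfrac14T_i),\qquad Q_i=B(x_i,2\rho_i)\times J_i.
\]
If $u\le M_{i+1}$ in $Q_i$, we stop. Otherwise we choose $(x_{i+1},t_{i+1})\in Q_i$ with $u^*(x_{i+1},t_{i+1})>M_{i+1}$. By \eqref{sumT}, all these cylinders lie in a compact subset of the domain. Since $u$ is locally bounded, the process stops at some index $i$. Note that $d(x_i,x_0)<r$.

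The set $B(x_i,\rho_i)\times J_i'$ is a neighborhood of $(x_i,t_i)$, so $u\le\frac34M_i$ fails in it. By Lemma \ref{DG} with the sign $+$ and $\ell=M_i/2$, the mean of $(2u/M_i-1)_+^p$ over $Q_i$ exceeds $\eps_0(1)$. This function is at most $(2/\eta)^p$. Hence there is a regular time $s_0\in J_i$ with
\[
\mu(\{u(s_0)\ge M_i/2\}\cap B(x_i,2\rho_i))\ge\alpha\mu(B(x_i,2\rho_i)).
\]
By \eqref{sumT}, $|s_0-t_0|\le aT$.

\emph{Expansion.} Put $r_j=2^{j+1}\rho_i$, $k_j=\frac12\eta_1\eta^{j-1}M_i$ and $N=i+m-1$. Then
\[
r_N=r,\qquad k_{N+1}=\kappa k.
\]
Apply Lemma \ref{expand} once with the parameters $(\alpha,a_1)$, and then repeatedly with $(1,a)$. We obtain regular times $s_1<\dots<s_N$ such that
\[
u(s_j)\ge k_j\ \text{ in }B(x_i,r_j),\qquad0<s_j-s_{j-1}<2aT(k_j,r_{j-1}).
\]
Let $T_*=T(\kappa k,r)\ge T$. Since $k_j\ge\kappa k$, the increments add up to at most $2C_0aT_*$. Therefore
\[
t_0-aT_*<s_N<t_0+(2C_0+1)aT_*.
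\]
In particular, all the times used lie in $I$. One more application of Lemma \ref{expand} gives $u\ge\kappa k$ in $B(x_i,2r)\times(I\cap(s_N+aT_*,s_N+bT_*))$.

The ball $B(x_i,2r)$ contains $B(x_0,r)$. Since $cT=(2C_0+2)aT_*$ and $b-a\ge(4C_0+4)a$, the interval $(s_N+aT_*,s_N+bT_*)$ contains $(t_0+cT,t_0+2cT)$. This proves $H(\delta)$. If $\gamma=0$, then $c=(2C_0+2)a$, and $a$ may be as small as we like.
\end{proof}

\section{Characterization of the parabolic Harnack inequality}

We now combine the two directions. In each implication, the constants depend only on $p$, $q$, $K$, $\delta$, the constants in \eqref{scale}, and the constants in the hypothesis.

\begin{theorem}[Characterization of the Harnack inequality]\label{main}
Let $X$ be a proper metric space with a Borel regular measure that is positive and finite on balls. Let $1<p<\infty$ and $0<q\le p-1$, and let $\Psi$ be a scale function. The following are equivalent.
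\begin{enumerate}
\item[(a)] Minimizers satisfy $H(\delta)$ for every $\delta>0$.
\item[(b)] For every $K\ge1$, the $K$-quasiminimizers satisfy $H(\delta)$ for every $\delta>0$.
\item[(c)] The conditions \eqref{VD}, \eqref{PI} and \eqref{Cap} hold.
\end{enumerate}
If $q=p-1$, or if $\mu$ is known to be doubling, one value of $\delta$ suffices in \textup{(a)}. If $q=p-1$, the conditions are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] Minimizers satisfy \eqref{M}.
\item[(e)] For every $K\ge1$, the $K$-quasiminimizers satisfy \eqref{M}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lemVD}, \ref{lemCap} and \ref{lemPI} show that (a) implies (c), and they also give the statement about one value of $\delta$. Theorem \ref{harnack} shows that (c) implies (b). Since minimizers are quasiminimizers, (b) implies (a) and (e) implies (d). Assume from now on that $q=p-1$.

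Suppose that (d) holds, that $(t_0-2\Psi(r),\infty)\subset I$, and that $u^*(x_0,t_0)>k$. Apply \eqref{M} with all $s\in(t_0-2\Psi(r),t_0-\Psi(r))$. This gives $u\ge k/C$ in $B(x_0,r)\times(t_0+\Psi(r),t_0+3\Psi(r))$. Hence $H(2)$ holds with $c=3/2$ for intervals that are unbounded from above. Section \ref{nec} uses nothing more, so (c) follows.

Suppose that (c) holds, and let $u$ be a $K$-quasiminimizer in $B(x,21\lambda r)\times I$, where $I=(0,4\Psi(r))$. Let $0<k<\esssup_{B(x,r)\times(\Psi(r),2\Psi(r))}u$, and choose $(x_0,t_0)$ in this cylinder with $u^*(x_0,t_0)>k$. In Theorem \ref{harnack}, fix $\delta$ and $c$ so small that $\max\{\delta,c\}\Psi(2\rho)\le\Psi(\rho)$ for all $\rho$. Applying the theorem $j$ times, with center $x_0$ and radius $2r$, we obtain
\[
u\ge(2C_H)^{-j}k\quad\text{in }B(x_0,2r)\times\bigl(I\cap(t_0+jc\Psi(2r),\,t_0+2jc\Psi(2r))\bigr).
\]
The intervals with $1\le j\le3/c$ cover $(3\Psi(r),4\Psi(r))$ up to a point, and $B(x,r)\subset B(x_0,2r)$. This proves (e).
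\end{proof}

For $\Psi(r)=r^p$ the capacity bound follows from doubling, and we arrive at the result stated in the introduction.

\begin{theorem}[Nonlinear Grigor'yan--Saloff-Coste theorem]\label{classical}
Let $X$ be as in Theorem \ref{main},  let $1<p<\infty$, and let $q=p-1$. There are constants $A,C$ such that
\[
\esssup_{B(x,r)\times(r^p,2r^p)}u\le C\essinf_{B(x,r)\times(3r^p,4r^p)}u
\]
for all $x$, $r$ and all minimizers $u$ in $B(x,Ar)\times(0,4r^p)$ if and only if $\mu$ is doubling and supports a weak $(1,p)$-Poincar\'e inequality. In that case the same estimate holds for $K$-quasiminimizers, with constants that also depend on $K$.
\end{theorem}

\begin{corollary}[Stability]\label{stab}
Let $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] Property \textup{(a)} is preserved when the metric is replaced by a bi-Lipschitz equivalent one and the measure by a comparable one.
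\item[(ii)] For fixed $p$ and $\Psi$, property \textup{(a)} holds for one $q\in(0,p-1]$ if and only if it holds for all of them. In particular, it holds for the porous medium equation if and only if it holds for the heat equation. For $p>2$, it holds for the $p$-parabolic equation if and only if it holds for Trudinger's equation.
\item[(iii)] The set of exponents $p>1$ for which the Harnack inequality of Theorem \ref{classical} holds is either empty or an open half-line $(p_0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (c) does not involve $q$, which gives (ii). The changes in (i) alter upper gradients and measures by bounded factors. They therefore preserve (c), once the ratio $2$ in \eqref{Cap} is restored by the covering argument of Lemma \ref{lemCap}.

By H\"older's inequality, a weak $(1,p)$-Poincar\'e inequality implies those with larger exponents. In a complete space with a doubling measure it also implies one with a smaller exponent, by the theorem of Keith and Zhong \cite{KZ}. This gives (iii).
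\end{proof}

\begin{remark}
Scale functions other than $r^p$ do occur. The unbounded Vicsek cable system is a metric tree whose balls have measure comparable to $\max\{r,r^{d_f}\}$, where $d_f=\log5/\log3$. Integration along geodesics gives $|f(y)-f(z)|^p\le(2r)^{p-1}\int_{B_r}g_f^p\,d\mu$ for $y,z\in B_r$. A bounded number of arcs of length comparable to $r$ separates $B_r$ from the complement of $B_{2r}$, so there are cutoffs with energy $\lesssim r^{1-p}$. Thus (c) holds for every $p>1$ with $\Psi(r)=\max\{r^p,r^{d_f+p-1}\}$, and Theorem \ref{main} gives the Harnack inequality with this scaling.
\end{remark}

\begin{remark}
For $q<p-1$, one value of $\delta$ gives \eqref{PI}, but our proof of doubling uses $H(\delta)$ also for a second, smaller value. We do not know whether this can be avoided. The fast diffusion range $q>p-1$ is not treated here.
\end{remark}

\begin{thebibliography}{99}

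\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{ACD} L.~Ambrosio, M.~Colombo and S.~Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. 67 (2015), 1--58.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 969--996.

\bibitem{BB} M.~T. Barlow and R.~F. Bass, \emph{Stability of parabolic Harnack inequalities}, Trans. Amer. Math. Soc. 356 (2004), 1501--1533.

\bibitem{BBK} M.~T. Barlow, R.~F. Bass and T.~Kumagai, \emph{Stability of parabolic Harnack inequalities on metric measure spaces}, J. Math. Soc. Japan 58 (2006), 485--519.

\bibitem{BC} Ph.~B\'enilan and M.~G. Crandall, \emph{Completely accretive operators}, in Semigroup Theory and Evolution Equations, Dekker, 1991, 41--75.

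\bibitem{BjB} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{DiB} E.~DiBenedetto, \emph{Intrinsic Harnack type inequalities for solutions of certain degenerate parabolic equations}, Arch. Rational Mech. Anal. 100 (1988), 129--147.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack estimates for quasi-linear degenerate parabolic differential equations}, Acta Math. 200 (2008), 181--209.

\bibitem{EB} S.~Eriksson-Bique, \emph{On the resistance conjecture}, preprint, 2026.

\bibitem{FS} S.~Fornaro and M.~Sosio, \emph{Intrinsic Harnack estimates for some doubly nonlinear degenerate parabolic equations}, Adv. Differential Equations 13 (2008), 139--168.

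\bibitem{Gri} A.~Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. 182 (1991), 55--87.

\bibitem{GHL} A.~Grigor'yan, J.~Hu and K.-S. Lau, \emph{Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces}, J. Math. Soc. Japan 67 (2015), 1485--1549.

\bibitem{HaK} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{HeK} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{Her} A.~Her\'an, \emph{Harnack inequality for parabolic quasi minimizers on metric spaces}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 32 (2021).

\bibitem{KZ} S.~Keith and X.~Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. 167 (2008), 575--599.

\bibitem{KK} J.~Kinnunen and T.~Kuusi, \emph{Local behaviour of solutions to doubly nonlinear parabolic equations}, Math. Ann. 337 (2007), 705--728.

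\bibitem{KMMP} J.~Kinnunen, N.~Marola, M.~Miranda Jr. and F.~Paronetto, \emph{Harnack's inequality for parabolic De Giorgi classes in metric spaces}, Adv. Differential Equations 17 (2012), 801--832.

\bibitem{KS} S.~Kusuoka and D.~Stroock, \emph{Applications of the Malliavin calculus, Part III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 391--442.

\bibitem{MM} N.~Marola and M.~Masson, \emph{On the Harnack inequality for parabolic minimizers in metric measure spaces}, Tohoku Math. J. 65 (2013), 569--589.

\bibitem{MP} M.~Masson and M.~Parviainen, \emph{Global higher integrability for parabolic quasiminimizers in metric measure spaces}, J. Anal. Math. 126 (2015), 307--339.

\bibitem{Mos} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{SC} L.~Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

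\bibitem{Stu} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996), 273--297.

\bibitem{Tru} N.~S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\bibitem{Wie} W.~Wieser, \emph{Parabolic $Q$-minima and minimal solutions to variational flow}, Manuscripta Math. 59 (1987), 63--107.

\end{thebibliography}

\end{document}
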